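\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title[Length of soluble groups satisfying a law]{Hirsch--Plotkin Length of Soluble Groups Satisfying a Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hirsch--Plotkin length of a soluble group is the least length of a normal series with locally nilpotent factors. We prove that if a soluble group, finite or infinite, satisfies a nontrivial law of length $n$, then its Hirsch--Plotkin length is at most $n^{O(\log n)}$, whatever its derived length. This gives a reduction theorem of Hall--Higman type for arbitrary laws and infinite groups: the locally soluble and the residually soluble groups of a proper variety lie in a bounded power of the variety generated by its groups of prime power order. In particular, if the groups of prime power order in a variety have bounded derived length, then so do all its soluble groups.
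\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hirsch--Plotkin length} of a soluble group $G$ is the least $k$ for which there is a normal series
$$1=G_0\leq G_1\leq\dots\leq G_k=G$$
with locally nilpotent factors. For a finite group it is the Fitting height. By a \emph{law of length $n$} we always mean a nontrivial reduced word of length $n$ that vanishes identically on the group.

Bounds for length parameters are the usual way of reducing a question about a law to nilpotent groups. The model is the work of Hall and Higman \cite{HH} on the law $x^e$. Khukhro and Shumyatsky \cite{KS} bounded the nonsoluble length of a finite group whose Sylow $2$-subgroup lies in a product of soluble varieties and varieties of finite exponent. Contreras-Rojas and Shumyatsky \cite{CS} bounded it for finite groups satisfying a power of a multilinear commutator. For finite groups, arbitrary laws can now be handled. If a finite group $G$ satisfies a law of length $n$, then its nonsoluble length is less than $n$, by Fumagalli, Leinen and Puglisi \cite{FLP}. If $G$ is also soluble, then its Fitting height is less than $5n$, by Leinen and Puglisi \cite[Theorem A]{LP}.

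These theorems leave the following question.

\begin{problem}\label{prob}
Given a proper variety $\mathfrak V$, is there a bound for the Hirsch--Plotkin length of all soluble groups in $\mathfrak V$?
\end{problem}

One cannot answer it by applying \cite{LP} to finite quotients. A free soluble group of rank $2$ and derived length $k$ has Hirsch--Plotkin length $k$, although it is residually a finite $p$-group. Moreover, Kleiman's examples \cite{Kl} show that a soluble variety need not be generated by its finite groups. The closest results for infinite groups known to us are those of Kargapolov and Churkin \cite{KC} and Groves \cite{Gro}: a soluble variety that does not contain all metabelian groups is (finite exponent)-by-nilpotent-by-(finite exponent). They cover the laws lying outside the second derived subgroup of the free group.

We solve Problem \ref{prob} for every law. Put
$$h(n)=11\,n^{2\log_2n+6}.$$

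\begin{theorem}\label{main}
Let $G$ be a soluble group satisfying a law of length $n$. Then $G$ has a series of verbal subgroups of length at most $h(n)$ in which every factor is locally nilpotent or periodic. The Hirsch--Plotkin length of $G$ is at most $5n\,h(n)$.
\end{theorem}

We deduce this from a uniform statement, which has content even for finite $p$-groups and requires only a coset identity. Starting with the word $x$, let us repeatedly replace the current word $v$ by $[y,{}_c\,v]$ or by $[y,v]^m$. At each step $y$ is a new variable and $c$ or $m$ is an arbitrary positive integer. A word obtained in $k$ steps will be called an \emph{Engel--power word of depth $k$}.

\begin{theorem}\label{uniform}
Let $w(x_1,\dots,x_r)$ be a nontrivial reduced word of length $n$, and let $d\geq1$. There is an Engel--power word $v(x;y_1,\dots,y_k)$ of depth $k\leq h(n)$ with the following property. Let $G$ be soluble of derived length at most $d$, let $K$ be a normal subgroup of $G$, and suppose that $w$ vanishes on $g_1K\times\dots\times g_rK$ for some $g_i\in G$. Then $v$ vanishes whenever $x\in K$ and $y_1,\dots,y_k\in G$.
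\end{theorem}

The parameters $c$ and $m$ occurring in $v$ depend on $d$, but the bound for the depth does not.

Theorem \ref{main} extends the Hall--Higman reduction to a large class of infinite groups.

\begin{corollary}\label{reduction}
Let $\mathfrak V$ be a variety with a law of length $n$, and put $k=\lfloor5n\,h(n)\rfloor$. Let $\mathfrak P$ be the variety generated by the groups of prime power order in $\mathfrak V$, and let $\mathfrak S$ be the variety generated by the nonabelian finite simple groups in $\mathfrak V$.
\begin{enumerate}
\item Every locally residually soluble group in $\mathfrak V$ lies in the product variety $\mathfrak P^k$.
\item Every locally residually (soluble-by-finite) group in $\mathfrak V$ lies in $\mathfrak P^k(\mathfrak P^{5n}\mathfrak S)^n$.
\end{enumerate}
\end{corollary}

By Jones's theorem \cite{Jo}, $\mathfrak S$ is generated by one finite group. Hence, for example, all the groups in (2) are amenable as soon as the groups in $\mathfrak P$ are. Another consequence is that finite groups detect unbounded derived length in a variety, in spite of Kleiman's examples.

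\begin{corollary}\label{derived}
Let $\mathfrak V$ be a variety with a law of length $n$. If the groups of prime power order in $\mathfrak V$ have derived length at most $d$, then every locally soluble or residually soluble group in $\mathfrak V$ is soluble of derived length at most $5dn\,h(n)$.
\end{corollary}

We do not determine the best bound in Theorem \ref{main}. Free soluble groups show that the bound for the Hirsch--Plotkin length must grow at least like $\log n$. We also do not determine the structure of $\mathfrak P$ itself, which is a question about finite $p$-groups of unbounded derived length.

As in Ab\'ert's paper \cite{Ab} and in \cite{FLP,LP}, we follow the path traced by a point of a $G$-set under the initial segments of $w$. The main tool is Proposition \ref{ring}, on left ideals of integral group rings. It is in the spirit of Clifford theory and of Zalesskii's intersection theorem (see \cite[Chapter 9]{Pa}), and its proof adapts Dedekind's argument for the independence of automorphisms. We use it to pass from a loop in the path to a loop of about half the length in another $G$-set. The proofs of Theorem \ref{uniform} and of the first assertion of Theorem \ref{main} do not depend on \cite{FLP,LP}. Among our results only Corollary \ref{reduction}(2) depends on the classification of finite simple groups.

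\section{Preliminaries}

Groups act on the right, and $[x,y]=x^{-1}x^y$. If $V$ is a module for a group $H$ and $g\in H$, then $[V,g]=V(g-1)$. The order of $[V,g]$ is unchanged when $g$ is inverted or conjugated in $H$, and
\begin{equation}\label{sub}
|[V,gh]|\leq|[V,g]|\cdot|[V,h]|.
\end{equation}
Suppose that $|[V,g]|\leq b$. Then $g^{b!}$ centralizes both $[V,g]$ and $V/[V,g]$. Therefore
\begin{equation}\label{order}
|[V,g]|\leq b\quad\text{implies}\quad[V,g^{(b!)^2}]=0.
\end{equation}

For a normal subset $X$ of a group $G$ put
\begin{align*}
\mathsf E_c(X)&=\{[g,{}_c\,x]:g\in G,\ x\in X\},\\
\mathsf P_m(X)&=\{[g,x]^m:g\in G,\ x\in X\}.
\end{align*}
These are normal subsets of $G$ contained in $\langle X\rangle$. A \emph{scheme} $\sigma$ is a finite, possibly empty, composition of such operations. Its \emph{weight} $|\sigma|$ is obtained by counting $1$ for each $\mathsf E_c$ and $2$ for each $\mathsf P_m$. Thus $\sigma(X)$ is the set of values of an Engel--power word with $x\in X$ and $y_i\in G$. In particular, schemes commute with epimorphisms and with ultraproducts. All ultraproducts below are taken over a nonprincipal ultrafilter on $\mathbb N$.

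\begin{lemma}\label{series}
Let $X$ be a normal subset of a soluble group $G$. Then $\langle X\rangle/\langle\mathsf E_c(X)\rangle$ is locally nilpotent, and $[G,\langle X\rangle]/\langle\mathsf P_m(X)\rangle$ is periodic.
\end{lemma}

\begin{proof}
The first assertion follows from Gruenberg's theorem \cite{Gru} that the left Engel elements of a soluble group form a locally nilpotent subgroup.

For the second, assume that $\mathsf P_m(X)=1$ and put $L=[G,\langle X\rangle]$. We use induction on the derived length. We may assume that $G\neq1$ has no nontrivial periodic normal subgroup. Let $A$ be the last nontrivial term of its derived series. The normal subgroup $[A,\langle X\rangle]$ has exponent dividing $m$, so it is trivial. Thus $A\cap L$ is central in $L$. By induction $L/(A\cap L)$ is periodic, hence locally finite. By Schur's theorem $L'$ is locally finite, so $L'=1$. As $L$ is generated by elements of finite order, it is periodic.
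\end{proof}

For $H\leq G$, let $\pi_H:\Z G\to\Z H$ be the map that deletes the terms outside $H$. It is a homomorphism of $\Z H$-bimodules. If $T=\langle t_1,\dots,t_k\rangle$, we write $\ft$ for the augmentation ideal of $\Z T$. Let $X_m$ be the finite set of products of $m$ factors of the form $t_i-1$. It generates $\ft^m$ both as a left and as a right ideal of $\Z T$.

The rest of this section is devoted to the following result.

\begin{proposition}\label{ring}
There is a nondecreasing function $\beta$ with the following property. Let $N$ be a soluble normal subgroup of a group $G$, and let $J$ be a left ideal of $\Z G$ with $JN\subseteq J$. Assume that $N$ lies in every subgroup $H_1$ for which $1\notin\pi_{H_1}(J)$. Let $T\leq N$ be finitely generated, and assume that no power of $\ft$ lies in $J$. Then there are a subgroup $H$ with $N\leq H\leq G$ and an $H$-module $V$ such that:
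\begin{enumerate}
\item $T$ is not contained in $\gamma_3(C_N(V))$;
\item whenever $1+c_1g_1+\dots+c_sg_s\in J$, with $c_j\in\Z$ and $g_j\in G$, there is a $j$ such that $g_j\in H$ and $|[V,g_j]|\leq\beta(s)$.
\end{enumerate}
\end{proposition}

We first choose $H$. Consider the subgroups $H\geq N$ such that no power of $\ft$ lies in $\pi_H(J)$. The group $G$ is one of them. The intersection of a chain of such subgroups is again one, because $X_m$ is finite and the elements of $J$ have finite support. Let $H$ be a minimal such subgroup.

Call a left ideal of $\Z H$ \emph{admissible} if it is closed under right multiplication by $N$. By Zorn's lemma there is an admissible left ideal $P\supseteq\pi_H(J)$ which is maximal subject to containing no power of $\ft$. The set
$$D=\{x\in N:x^h-1\in P\text{ for all }h\in H\}$$
is a normal subgroup of $H$, and $P$ contains the kernel of $\Z H\to\Z[H/D]$.

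Until the end of the proof we replace $H,N,T,P$ by their images modulo $D$. We then have the following facts.
\begin{enumerate}
\item[(i)] $P$ contains no power of $\ft$, but every larger admissible left ideal contains one.
\item[(ii)] If $U\leq N$ is normal in $H$ and $U-1\subseteq P$, then $U=1$.
\item[(iii)] If $H_1\leq H$ does not contain $N$, then $1\in\pi_{H_1}(P)$.
\item[(iv)] If $N\leq H_1<H$, then $\pi_{H_1}(P)$ contains a power of $\ft$.
\end{enumerate}

In the next three lemmas $A\leq N$ is an abelian normal subgroup of $H$ and $S=\Z A$. For $g\in H$ let $\fa_g$ be the ideal of $S$ generated by all $s-s^g$, where $s\in S$. Equivalently, it is generated by $[A,g]-1$. We have $\fa_{g^{-1}}=\fa_g$ and $\fa_{gh}\subseteq\fa_g+\fa_h$. For $U\leq H$ put $\fa_U=\sum_{g\in U}\fa_g$. This ideal is $U$-invariant, and it suffices to take the sum over generators of $U$. The image of $S$ in $\Z[AU]/\fa_U\Z[AU]$ is central.

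By a \emph{family} we mean a nonempty set of ideals of $S$ that is closed under finite sums and under passing to smaller ideals.

\begin{lemma}\label{prime}
Let $\mathcal N$ be a family containing no power of $\fa_h$, where $h\in H$. Then there is a subgroup $H_1\leq H$ such that $h\notin H_1$, every $g$ with $\fa_g\in\mathcal N$ lies in $H_1$, and
$$\prod_{g\in Y}\fa_g\notin\mathcal N\quad\text{for every finite }Y\subseteq H\setminus H_1.$$
\end{lemma}

\begin{proof}
Enlarge $\mathcal N$ to a family $\cP$ which is maximal subject to containing no power of $\fa_h$. Then $S\notin\cP$. If $\fb,\fc\notin\cP$, then by maximality there are $m$ and $\fd\in\cP$ such that $\fa_h^m$ lies in both $\fb+\fd$ and $\fc+\fd$. Hence $\fa_h^{2m}\subseteq\fb\fc+\fd$, and so $\fb\fc\notin\cP$. We can therefore take $H_1=\{g\in H:\fa_g\in\cP\}$.
\end{proof}

\begin{lemma}\label{dedekind}
Let $U\leq N$, let $y\in\Z U$, and let $Y\subseteq H$ be finite. If $y\in P+\sum_{g\in Y}\Z g$, then
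$$\Big(\prod_{g\in Y}\fa_g\Big)y\subseteq P+\fa_U\Z[AU].$$
\end{lemma}

\begin{proof}
Choose $s_g\in S$ for each $g\in Y$, and put $\theta_g(f)=s_gf-fs_g^{\,g}$. The map $\theta_g$ preserves $P$, preserves $Sh$ for every $h\in H$, and annihilates $Sg$. The composite of these maps therefore sends $y$ into $P$. Modulo $\fa_U\Z[AU]$ it sends $y$ to $\prod_g(s_g-s_g^{\,g})\,y$. The products $\prod_g(s_g-s_g^{\,g})$ generate the ideal $\prod_g\fa_g$, and the lemma follows.
\end{proof}

\begin{lemma}\label{central}
The subgroup $A$ is central in $H$.
\end{lemma}

\begin{proof}
We first show that for each $h\in N$ some power of $\fa_h$ lies in $P$. If not, apply Lemma \ref{prime} to the family of ideals of $S$ contained in $P$. The resulting subgroup $H_1$ does not contain $N$, so $1\in\pi_{H_1}(P)$ by (iii). Lemma \ref{dedekind}, with $U=1$ and $y=1$, gives a finite $Y\subseteq H\setminus H_1$ with $\prod_{g\in Y}\fa_g\subseteq P$. This contradicts the choice of $H_1$.

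Put $\fn=\fa_T$, $B=\Z[AT]$ and $Q=(P\cap B)+\fn B$. Both summands of $Q$ are two-sided ideals of $B$. Since $T$ is finitely generated, the first paragraph gives $\fn^c\subseteq P$ for some $c$. Hence $Q^c\subseteq P$. Call an ideal $\fb$ of $S$ \emph{negligible} if $\fb^m\ft^m\subseteq Q$ for some $m$. The negligible ideals form a family, and an ideal with a negligible power is negligible. In particular, $\fa_g$ is negligible for every $g\in N$.

We claim that $\fa_h$ is negligible for every $h\in H$. If not, Lemma \ref{prime} gives a subgroup $H_1$ with $N\leq H_1<H$. By (iv), $X_m\subseteq\pi_{H_1}(P)$ for some $m$. So there is a finite $Y\subseteq H\setminus H_1$ with $X_m\subseteq P+\sum_{g\in Y}\Z g$. Put $\fd=\prod_{g\in Y}\fa_g$. Lemma \ref{dedekind} with $U=T$ gives $\fd X_m\subseteq Q$. Thus $\fd$ is negligible, contrary to the choice of $H_1$. This proves the claim.

Now suppose that $[A,H]\neq1$. By (ii), the admissible left ideal $P+\Z H\,\fa_H$ is larger than $P$. By (i) it contains some $\ft^m$. Hence there is a finitely generated subgroup $L$, with $T\leq L\leq H$, such that
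$$\ft^m\subseteq P+\Z[AL]\,\fe,\qquad\text{where }\fe=\fa_L.$$
Since $P$ is admissible and $\fe$ is $L$-invariant, induction on $j$ gives
\begin{equation}\label{up}
\ft^{jm}\subseteq P+\Z[AL]\,\fe^j\qquad(j\geq1).
\end{equation}
By the claim, $\fe$ is negligible, say $\fe^a\ft^a\subseteq Q$. Using $\fe B=B\fe$ and $\fn B=B\fn$, we obtain
$$\fe^a(P+B\fn^j)\ft^a\subseteq P+B\fn^j\fe^a\ft^a\subseteq P+B\fn^{j+1}.$$
Therefore $\fe^{ja}\ft^{ja}\subseteq P+B\fn^j$ for all $j\geq1$, and so $\fe^{ca}\ft^{ca}\subseteq P$. Take $j=ca$ in \eqref{up} and multiply on the right by $\ft^{ca}$. This puts a power of $\ft$ in $P$, contrary to (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ring}]
Put $C=N\cap Z(H)$. The ideal $P\cap\Z C$ of $\Z C$ is prime. Indeed, if $a,b\in\Z C\setminus P$, then by (i) some $\ft^m$ lies in both $P+\Z Ha$ and $P+\Z Hb$. Then $\ft^{2m}\subseteq P+\Z Hab$, so $ab\notin P$. In view of (ii), it follows that
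\begin{equation}\label{domain}
(1-z_1)\cdots(1-z_k)\notin P\qquad(k\geq0,\ 1\neq z_i\in C).
\end{equation}

Let $E$ be maximal among the normal subgroups of $H$ with $E'\leq C\leq E\leq N$, and put $V=E/C$. By Lemma \ref{central}, $Z(E)=C$. We also have $C_N(V)=E$. Otherwise, let $F/E$ be the last nontrivial term of the derived series of $C_N(V)/E$. Then $F$ is nilpotent of class at most $3$, so $F'$ is abelian. Lemma \ref{central} gives $F'\leq C$, contradicting the maximality of $E$.

Thus $\gamma_3(C_N(V))=1$, whereas $T\neq1$ by (i). In the original group this says that $D$ contains $\gamma_3(C_N(V))$ and does not contain $T$. This proves (1).

Define $q_0=0$ and $q_j=q_{j-1}+2^{q_{j-1}}$, and put $\beta(s)=2^{q_s}$. After applying $\pi_H$, we see that (2) will follow if there is no element
$$f=1+c_1g_1+\dots+c_sg_s\in P$$
with $g_j\in H$ and $|[V,g_j]|>\beta(s)$ for all $j$. Suppose that there is one.

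Write $q=q_s$, and put $h_i=g_j$ for $q_{j-1}<i\leq q_j$. Choose $e_1,\dots,e_q\in E$ so that no nonempty subfamily of the elements $\delta_i=[e_i,h_i]C$ has sum zero in $V$. This can be done successively, since at the $i$th step at most $2^{i-1}$ elements of $[V,h_i]$ must be avoided. We apply to $f$, in order, the maps
$$\theta_i(y)=e_iy-z_i\,y\,e_i^{h_i}\qquad(1\leq i\leq q),$$
where the elements $z_i\in C$ are chosen below. These maps preserve $P$.

Call an element $\lambda eg_j$, with $\lambda\in\Z C$ and $e\in E$, a \emph{term of type $j$}. Each $\theta_i$ takes a term of type $j$ to a sum of two terms of type $j$. If $h_i=g_j$, it takes $\lambda eg_j$ to the single term $\lambda([e_i,e]-z_i)ee_ig_j$, and we can make this zero by the choice of $z_i$. After the first $q_{j-1}$ maps, the summand $c_jg_j$ has become a sum of at most $2^{q_{j-1}}$ terms of type $j$. We use the next $2^{q_{j-1}}$ maps to annihilate them one by one. At the end we obtain
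$$\theta_q\cdots\theta_1(1)\in P.$$

This element is a signed sum of elements of $E$ indexed by the subsets $I$ of $\{1,\dots,q\}$. The one indexed by $I$ differs in $V$ from $e_q\cdots e_1$ by $\sum_{i\in I}\delta_i$. Multiplying on the left by $(e_q\cdots e_1)^{-1}$, we find in $P$ an element
$$1\pm u_1\pm\dots\pm u_k\qquad\text{with }u_i\in E\setminus C.$$
Since $Z(E)=C$, there is an $a_i\in E$ with $[u_i,a_i]\neq1$. The map $y\mapsto y^{a_i}-[u_i,a_i]y$ is $\Z C$-linear and preserves $P$. It multiplies each element of $E$ by an element of $\Z C$, and it annihilates $u_i$. Applying all these maps, we get $\prod_i(1-[u_i,a_i])\in P$. This contradicts \eqref{domain}.
\end{proof}

\section{Proofs of the main results}

Fix $d$ and a nontrivial reduced word
$$w=x_{l(1)}^{\varepsilon_1}\cdots x_{l(n)}^{\varepsilon_n}\qquad(\varepsilon_b=\pm1)$$
in $x_1,\dots,x_r$. Let $w_j$ be its initial segment of length $j$, with $w_0=1$. Until the end of the proof of Theorem \ref{uniform}, $G$ denotes a soluble group of derived length at most $d$, and $K$ a normal subgroup of $G$. The class of such pairs $(G,K)$ is closed under ultraproducts.

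Put $b^*=b-1$ if $\varepsilon_b=1$, and $b^*=b$ if $\varepsilon_b=-1$. For $\bu,\bx\in G^r$ we have
\begin{equation}\label{fox}
w_j(\bu\bx)=\mu_j\,w_j(\bx),\qquad\text{where }\mu_j=\prod_{b=1}^j\big(u_{l(b)}^{\varepsilon_b}\big)^{w_{b^*}(\bx)^{-1}}.
\end{equation}
Since $w$ is reduced, $a^*\neq b^*$ whenever $a\neq b$ and $l(a)=l(b)$.

A \emph{pair} will mean a set $p=\{i,j\}$ with $0\leq i<j\leq n$. Its \emph{span} is $\ell=j-i$. Let $a=i+\lceil\ell/2\rceil$ be its middle position, and let $I$ be the set of all $b$ with $i<b\leq j$ and $l(b)=l(a)$. Define
$$f_p=\sum_{b\in I}\varepsilon_b\,w_{b^*}^{-1},\qquad\partial p=\big\{\{a^*,b^*\}:b\in I,\ b\neq a\big\}.$$
The element $f_p$ is a form of the Fox derivative of a subword of $w$. Suppose that $u_{l(a)}=u$ lies in a normal subgroup $M$ and that the other entries of $\bu$ are trivial. Then
\begin{equation}\label{fox2}
\mu_j\mu_i^{-1}\equiv u^{f_p(\bx)}\pmod{M'}.
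\end{equation}

Every pair in $\partial p$ has span at most $\lfloor\ell/2\rfloor+1$, because $a^*\in\{a-1,a\}$ and $i\leq b^*\leq j$. It also has span less than $\ell$. For $\ell\geq3$ this follows from the previous bound. For $\ell=1$ the set $\partial p$ is empty. For $\ell=2$, two adjacent occurrences of a variable have the same sign, and so give span $1$. For a set $\cS$ of pairs we write $\partial\cS=\bigcup_{p\in\cS}\partial p$.

Let $\omega$ be a point of a $G$-set. A tuple $\bx\in G^r$ \emph{separates $\cS$ at $\omega$} if $\omega w_i(\bx)\neq\omega w_j(\bx)$ for all $\{i,j\}\in\cS$. We call $\omega$ \emph{$(\cS,K)$-bound} if there is a coset $\bg K^r$ in which no tuple separates $\cS$ at $\omega$. This coset is invariant under conjugation by $K$, so it serves for every point of $\omega K$.

We say that a scheme $\sigma$ \emph{controls} $\cS$ if, for all $G$ and $K$, the set $\sigma(K)$ fixes every $(\cS,K)$-bound point of every $G$-set. The empty scheme controls the empty set, since no point is $(\emptyset,K)$-bound. Our aim is to control the set of all pairs by a scheme whose weight is bounded independently of $d$.

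\begin{lemma}\label{linear}
Suppose that $\sigma$ controls $\partial\cS$. Then there is an $m$ such that the scheme $\tau=\mathsf E_3\mathsf P_m\sigma$ has the following property, for all $G$ and $K$. Put $N=\langle\sigma(K)\rangle$, and let $J$ be a left ideal of $\Z G$ with $JN\subseteq J$. Suppose that there is a coset $\bg K^r$ such that for each $\bx\in\bg K^r$ we have $f_p(\bx)\in J$ for some $p\in\cS$. Then for every finitely generated $T\leq\langle\tau(K)\rangle$ some power of $\ft$ lies in $J$.
\end{lemma}

\begin{proof}
Let $H\leq G$ and let $V$ be an $H$-module. Call $(G,K,\bg,H,V)$ a \emph{configuration} if for each $\bx\in\bg K^r$ there is a pair $\{i,j\}\in\partial\cS$ such that the element $h=w_i(\bx)w_j(\bx)^{-1}$ lies in $H$ and satisfies $|[V,h]|\leq\beta(n)$.

In a configuration, the set $H_0=\{h\in H:[V,h]\text{ is finite}\}$ is a subgroup by \eqref{sub}. The point $H_0$ of the space of its right cosets is $(\partial\cS,K)$-bound. Hence $\sigma(K)\subseteq H_0$. An ultraproduct of configurations is a configuration. It follows that there is a number $b$ such that
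$$|[V,s]|\leq b\quad\text{for all configurations and all }s\in\sigma(K),$$
since otherwise an ultraproduct would contain an $s\in\sigma(K)$ with $[V,s]$ infinite. Put $m=((b^2)!)^2$.

Now let $J$, $\bg$ and $T$ be as in the statement. Let $\bx\in\bg K^r$, and choose $p\in\cS$ with $f_p(\bx)\in J$. With $a$ and $I$ as in the definition of $f_p$, left multiplication by $\varepsilon_aw_{a^*}(\bx)$ gives
\begin{equation}\label{rel}
1+\sum_{e\in I\setminus\{a\}}\pm\,w_{a^*}(\bx)\,w_{e^*}(\bx)^{-1}\in J.
\end{equation}
If $H_1\leq G$ and $1\notin\pi_{H_1}(J)$, then one of the group elements under the summation sign lies in $H_1$. This holds for every $\bx\in\bg K^r$. So the point $H_1$ of its coset space is $(\partial\cS,K)$-bound, and $N\leq H_1$.

Suppose that no power of $\ft$ lies in $J$. Then Proposition \ref{ring} applies, and by \eqref{rel} it yields a configuration $(G,K,\bg,H,V)$ with $T\not\leq\gamma_3(C_N(V))$. For $g\in G$ and $s\in\sigma(K)$ we have $[g,s]=(s^g)^{-1}s$, where also $s^g\in\sigma(K)$. Hence $|[V,[g,s]]|\leq b^2$. By \eqref{order}, $\mathsf P_m\sigma(K)\subseteq C_N(V)$.

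The subgroup $U=\langle\mathsf P_m\sigma(K)\rangle$ is normal in $G$. Therefore $\tau(K)\subseteq\gamma_3(U)\leq\gamma_3(C_N(V))$, a contradiction.
\end{proof}

We use Lemma \ref{linear} twice. The first application concerns a single pair.

\begin{lemma}\label{single}
If $\sigma$ controls $\partial p$, then some scheme of weight $|\sigma|+4$ controls $\{p\}$.
\end{lemma}

\begin{proof}
Let $p=\{i,j\}$ with $i<j$, and take $\tau$ from Lemma \ref{linear} for $\cS=\{p\}$. Let $\omega$ be $(\{p\},K)$-bound, with coset $\bg K^r$. Then
$$\delta w_i(\bx)=\delta w_j(\bx)\qquad(\delta\in\omega K,\ \bx\in\bg K^r).$$
Let $C$ be the kernel of the action of $K$ on $\omega K$. For $\bu\in K^r$, apply this equality first to $\delta$ and $\bu\bx$, and then to $\delta\mu_j$ and $\bx$. By \eqref{fox},
$$\delta\mu_iw_i(\bx)=\delta\mu_jw_j(\bx)=\delta\mu_jw_i(\bx).$$
Thus $\mu_j\mu_i^{-1}\in C$.

Let $M=K^{(k)}/K^{(k+1)}$ be a factor of the derived series of $K$, and let $M_0$ be the image in $M$ of $C\cap K^{(k)}$. Then $M$ is a $G$-module and $M_0$ is $K$-invariant. So
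$$J=\{f\in\Z G:M^f\subseteq M_0\}$$
is a left ideal with $JK\subseteq J$. By \eqref{fox2} it contains $f_p(\bx)$ for all $\bx\in\bg K^r$. Apply Lemma \ref{linear} with $T=\langle t\rangle$, where $t\in\tau(K)$. It shows that $t-1$ acts nilpotently on $M/M_0$.

The groups $M/M_0$ are the factors of the derived series of $K/C$. Since $[g,t]\in K$ for $g\in G$, it follows that $[g,{}_c\,t]\in C$ for all sufficiently large $c$.

One value of $c$ serves for all choices of $G,K,\omega,g,t$. Otherwise, take an ultraproduct of counterexamples for $c=1,2,\dots$. In it $\omega$ is still $(\{p\},K)$-bound, but no $[g,{}_c\,t]$ acts trivially on $\omega K$, contrary to what we have just proved. The scheme $\mathsf E_c\tau$ is as required.
\end{proof}

The second application allows many pairs, but deals with only one abelian layer of the action.

\begin{lemma}\label{layer}
Suppose that $\sigma$ controls $\partial\cS$. There is a scheme $\alpha=\alpha'\sigma$ with $|\alpha'|=7$ that has the following property, for all $G$ and $K$. Let $\omega$ be $(\cS,K)$-bound, and let $M\leq K$ be an abelian normal subgroup of $G$ with $\omega\,\sigma(K)\subseteq\omega M$. Then $\alpha(K)$ fixes $\omega$.
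\end{lemma}

\begin{proof}
Take $\tau$ from Lemma \ref{linear}. Let $M_0$ be the stabilizer of $\omega$ in $M$, and put $V=M/M_0$. The subgroup $N=\langle\sigma(K)\rangle$ lies in $G_\omega M$, so it acts on $V$. Hence
$$J=\{f\in\Z G:\text{the image of }M^f\text{ in }V\text{ is finite}\}$$
is a left ideal with $JN\subseteq J$.

Let $\bg K^r$ be a coset showing that $\omega$ is bound. Fix $\bx\in\bg K^r$, and write $w_j$ for $w_j(\bx)$. For every $(\nu,\bu)\in M\times M^r$ there is a pair $\{i,j\}\in\cS$, with $i<j$, such that
\begin{equation}\label{coll}
\omega\nu\mu_iw_i=\omega\nu\mu_jw_j.
\end{equation}
Consider a pair for which \eqref{coll} has a solution. Then $\omega w_j=\omega w_i\kappa$ for some $\kappa\in M$, so these two points have the same stabilizer $M_0^{w_j}$ in $M$. The map
$$\varphi(\nu,\bu)=(\nu\mu_i)^{w_i}\big((\nu\mu_j)^{w_j}\big)^{-1}$$
is a homomorphism $M^{r+1}\to M$, and \eqref{coll} says that $\varphi(\nu,\bu)\in\kappa M_0^{w_j}$. Thus the solutions form a coset of $\varphi^{-1}(M_0^{w_j})$.

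These finitely many cosets cover $M^{r+1}$. By B.~H.~Neumann's lemma \cite{Ne}, one of the corresponding subgroups has finite index, say the one for $p=\{i,j\}$. Taking $\nu=\mu_i^{-1}$, we see that $\mu_j\mu_i^{-1}$ takes finitely many values modulo $M_0$. By \eqref{fox2}, $f_p(\bx)\in J$. So the hypotheses of Lemma \ref{linear} hold.

Let $t\in\tau(K)$ and $g\in G$, and put $T=\langle t,t^g\rangle$. Then $\ft^c\subseteq J$ for some $c\geq1$. Since $[g,{}_c\,t]\in\gamma_c(T)\subseteq1+\ft^c$, the number
$$b_c=|[V,[g,{}_c\,t]]|$$
is finite for this $c$.

The hypotheses of the lemma are preserved by ultraproducts. Hence there is a number $k$, independent of $G,K,M,\omega,g,t$, such that $b_c\leq k$ for some $c\leq k$. Indeed, in an ultraproduct of counterexamples for $k=1,2,\dots$ every $b_c$ would be infinite. By \eqref{sub} we have $b_{c+1}\leq b_c^2$. So, with $b=k^{2^k}$,
$$|[V,s]|\leq b\quad\text{for all }s\in\mathsf E_k\tau(K).$$
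Put $m'=((b^2)!)^2$. As in the proof of Lemma \ref{linear}, the normal subgroup $U=\langle\mathsf P_{m'}\mathsf E_k\tau(K)\rangle$ centralizes $V$.

Identify the orbit $\omega M$ with $V$. Then $G_\omega M$ acts on it by affine maps, and $U$ acts by translations. Hence $U'$ fixes $\omega$. We take $\alpha=\mathsf E_2\mathsf P_{m'}\mathsf E_k\tau$, so that $\alpha(K)\subseteq U'$.
\end{proof}

\begin{lemma}\label{add}
Suppose that $\partial(\cS\cup\{p\})\subseteq\cS$, that $\sigma$ controls $\cS$, and that $\rho$ controls $\{p\}$. Then some scheme of weight $|\sigma|+|\rho|+7$ controls $\cS\cup\{p\}$.
\end{lemma}

\begin{proof}
Put $\cS'=\cS\cup\{p\}$. A scheme that controls a set controls all its subsets, so $\sigma$ controls $\partial\cS'$. Take $\alpha$ from Lemma \ref{layer} for $\cS'$. We show that $\rho\alpha$ controls $\cS'$.

Let $\omega$ be $(\cS',K)$-bound, with coset $\bg K^r$, and put $N=\langle\sigma(K)\rangle$. Since $\rho\alpha(K)\subseteq N$, we may assume that $N$ moves $\omega$. Let $k$ be the largest integer with $\omega N^{(k)}=\omega N$. Let $\bar\Omega$ be the set of $N^{(k+1)}$-orbits on $\omega G$, and let $\bar\omega$ be the orbit containing $\omega$.

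The point $\bar\omega$ is again $(\cS',K)$-bound. Lemma \ref{layer} applies to the action of $G/N^{(k+1)}$ on $\bar\Omega$, with $M=N^{(k)}/N^{(k+1)}$. Thus the normal subgroup $L=\langle\alpha(K)\rangle$ fixes $\bar\omega$, and so acts trivially on $\bar\Omega$.

On the other hand, $N$ moves $\bar\omega$ by the choice of $k$. Hence $\bar\omega$ is not $(\cS,K)$-bound, and some $\bg'\in\bg K^r$ separates $\cS$ at $\bar\omega$. Then every tuple in $\bg'L^r$ separates $\cS$ at $\bar\omega$, and therefore at $\omega$. No such tuple separates $\cS'$ at $\omega$, because $\bg'L^r\subseteq\bg K^r$. It follows that $\omega$ is $(\{p\},L)$-bound. So $\omega$ is fixed by $\rho(L)$, which contains $\rho\alpha(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Put $\ell_0=0$, $\ell_1=1$, and $\ell_s=2^{s-2}+1$ for $s\geq2$. Let $\cS_s$ be the set of all pairs of span at most $\ell_s$. Our estimates for spans give $\partial\cS_s\subseteq\cS_{s-1}$ for $s\geq1$. Let $e=n(n+1)/2$ be the total number of pairs.

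Suppose that $\cS_{s-1}$ is controlled by a scheme of weight $a_{s-1}$; for $s=1$ we can take $a_0=0$. By Lemma \ref{single}, each singleton $\{p\}\subseteq\cS_s$ is controlled by a scheme of weight $a_{s-1}+4$.

List the pairs of $\cS_s$ in order of nondecreasing span. Starting from the empty set, adjoin them one at a time. Since $\partial$ strictly decreases spans, Lemma \ref{add} applies at each step. We obtain a scheme that controls $\cS_s$ and has weight
$$a_s\leq e(a_{s-1}+11).$$
By induction, $a_s+11\leq11(e+1)^s$.

If $n=1$, then $\cS_1$ contains all pairs and $a_1\leq11=h(1)$. If $n\geq2$, then $e+1\leq n^2$, and $\cS_s$ contains all pairs for $s=\lceil\log_2n\rceil+2$. In either case there is a scheme $\sigma$ of weight at most $h(n)$ that controls the set of all pairs.

If $w$ vanishes on $\bg K^r$, then no tuple in this coset separates the pair $\{0,n\}$ at the point $1$ of the regular $G$-set. Hence $\sigma(K)=1$. The Engel--power word corresponding to $\sigma$ has depth at most $|\sigma|\leq h(n)$.
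\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The preceding proof, with $K=G$, gives a scheme $\sigma$ of weight at most $h(n)$ with $\sigma(G)=1$. Apply Lemma \ref{series} to its successive operations. Each $\mathsf E_c$ contributes one locally nilpotent factor. Each $\mathsf P_m$ contributes one abelian factor and one periodic factor. All the subgroups that occur are verbal. This proves the first assertion.

Let $Q$ be a periodic factor of this series. It is soluble, hence locally finite. By \cite[Theorem A]{LP}, its finite subgroups have Fitting height less than $5n$. For a finite $F\leq Q$, let $F=F_0\geq F_1\geq\cdots$ be the series of iterated nilpotent residuals. Let $Q_i$ be the union of the $F_i$ over all such $F$. This union is directed, so $Q_i$ is a characteristic subgroup of $Q$. Moreover, $Q_i/Q_{i+1}$ is locally nilpotent and $Q_{5n}=1$. Refining each periodic factor in this way proves the second assertion.
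\end{proof}

\begin{proof}[Proof of Corollary \ref{reduction}]
A finitely generated nilpotent group is residually of prime power order. Hence every locally nilpotent group in $\mathfrak V$ lies in $\mathfrak P$. By Theorem \ref{main}, every soluble group in $\mathfrak V$ lies in $\mathfrak P^k$.

By the theorems of \cite{FLP,LP} quoted in the introduction, every finite group in $\mathfrak V$ lies in $(\mathfrak P^{5n}\mathfrak S)^n$. So every soluble-by-finite group in $\mathfrak V$ lies in $\mathfrak P^k(\mathfrak P^{5n}\mathfrak S)^n$. Both statements now follow, because a group that is locally residually in a variety belongs to that variety.
\end{proof}

\begin{proof}[Proof of Corollary \ref{derived}]
The groups in $\mathfrak P$ have derived length at most $d$, so those in $\mathfrak P^k$ have derived length at most $dk$. Apply Corollary \ref{reduction}(1).
\end{proof}

\begin{thebibliography}{99}

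\bibitem{Ab} M. Ab\'ert, Group laws and free subgroups in topological groups, \emph{Bull. London Math. Soc.} \textbf{37} (2005), 525--534.

\bibitem{CS} Y. Contreras-Rojas and P. Shumyatsky, Nonsoluble length of finite groups with commutators of small order, arXiv:1501.02736.

\bibitem{FLP} F. Fumagalli, F. Leinen and O. Puglisi, An upper bound for the nonsolvable length of a finite group in terms of its shortest law, arXiv:2101.09119.

\bibitem{Gro} J. R. J. Groves, On varieties of soluble groups II, \emph{Bull. Austral. Math. Soc.} \textbf{7} (1972), 437--441.

\bibitem{Gru} K. W. Gruenberg, The Engel elements of a soluble group, \emph{Illinois J. Math.} \textbf{3} (1959), 151--168.

\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \emph{Proc. London Math. Soc. (3)} \textbf{6} (1956), 1--42.

\bibitem{Jo} G. A. Jones, Varieties and simple groups, \emph{J. Austral. Math. Soc.} \textbf{17} (1974), 163--173.

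\bibitem{KC} M. I. Kargapolov and V. A. Churkin, On varieties of solvable groups, \emph{Algebra i Logika} \textbf{10} (1971), 651--657.

\bibitem{KS} E. I. Khukhro and P. Shumyatsky, Nonsoluble and non-$p$-soluble length of finite groups, \emph{Israel J. Math.} \textbf{207} (2015), 507--525.

\bibitem{Kl} Yu. G. Kleiman, On identities in groups, \emph{Trudy Moskov. Mat. Obshch.} \textbf{44} (1982), 62--108.

\bibitem{LP} F. Leinen and O. Puglisi, Fitting height and lengths of laws in finite solvable groups, arXiv:2304.04466.

\bibitem{Ne} B. H. Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} \textbf{29} (1954), 236--248.

\bibitem{Pa} D. S. Passman, \emph{The Algebraic Structure of Group Rings}, Wiley, New York, 1977.

\end{thebibliography}
\end{document}
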